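\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sumi}{\sum_{i=1}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathsf{B}}
\def\bib{\par\noindent\hangindent=0.5cm\hangafter=1}

\begin{document}

\title{\bf The exact cost of not smoothing in the bootstrap of residual processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the regression model $Y=m(X)+\eps$ with $\eps$ independent of $X$. The law of the residual empirical process can be estimated by resampling either the raw residuals or smoothed ones. Both schemes are known to be consistent, and existing theory does not say which is better. We answer this question for the Kolmogorov--Smirnov confidence band for the error distribution. The non-smooth bootstrap overcovers by $\Gamma n^{-1/4}\{1+o(1)\}$ in linear models, and by $\Gamma(nh)^{-1/4}\{1+o(1)\}$ in nonparametric regression with bandwidth $h$. The constants $\Gamma$ are strictly positive and are identified through a Bessel process. Smoothing on a scale of at most $n^{-1/4}$ removes this term if and only if that scale is of larger order than the standard error of the fitted values. In linear models a suitable amount of smoothing reduces the error to at most $n^{-2/5+o(1)}$. For the test of symmetry in nonparametric regression the term cancels without any smoothing.
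\end{abstract}

\noindent{\bf Key words:} Bessel process, confidence band, coverage error, residual empirical process, smooth bootstrap, strong approximation.

\section{Introduction}

Let the data follow the model
\begin{equation}\label{model}
Y_i=m(X_i)+\eps_i,\qquad i=1,\dots,n,
\end{equation}
where the errors are i.i.d., centred and independent of the covariates, with distribution function $F$, density $f$ and variance $\sigma^2$. Inference on $F$, and many specification tests, rest on the empirical distribution function of the residuals; see Koul (2002) for parametric and Akritas and Van Keilegom (2001) for nonparametric $m$. Its limit law depends on $f$, so critical values are usually bootstrapped.

Koul and Lahiri (1994) and Neumeyer (2009) proved consistency of a bootstrap that draws from a smoothed distribution of the residuals. This scheme remains in use, recently in Hu et al.\ (2026). Neumeyer and Van Keilegom (2017) proved that drawing from the raw residuals is consistent too, and asked in their title whether one should smooth. Consistency cannot decide this, because the two schemes have the same limit. In their simulations the non-smooth bootstrap was visibly conservative for the distance between the estimated and the true $F$, even at $n=1000$, but did well in testing problems. We know of no theoretical comparison of the two schemes.

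Here we give such a comparison. Let $\tau$ be the order of the standard error of a fitted value, so that $\tau=n^{-1/2}$ in a linear model and $\tau=(nh)^{-1/2}$ for a kernel smoother. We prove that the non-smooth bootstrap band has coverage
\[
1-\alpha+\Gamma\,\tau^{1/2}+o(\tau^{1/2}),\qquad \Gamma>0,
\]
and we find the leading term for all smoothing bandwidths up to $n^{-1/4}$. The term is created by the resampling: the Gaussian limit itself approximates the true law with an error of smaller order.

The reason is as follows. Let $W$ be the Gaussian process that approximates the original residual process, and let $\delta_i^*$ be the errors of the fitted values in a bootstrap sample. We show that the non-smooth bootstrap process equals, up to $o_P(\tau^{1/2})$,
\begin{equation}\label{echo}
W^*(y)+\frac1n\sumi\{W(y+\delta_i^*)-W(y)\},
\end{equation}
where $W^*$ is an independent copy of $W$. We call the second term the \emph{echo} of the original sample. It has size $\tau^{1/2}$ and oscillates on the scale $\tau$, on which $W^*$ also varies by $\tau^{1/2}$. It therefore raises the supremum at first order, although its mean is zero. The difficulty is that the usual linearization of a residual process has a remainder of the type studied by Kiefer (1967), which is as large as the echo. We show that this remainder, unlike the echo, has no effect on the law at order $\tau^{1/2}$.

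The general question of when to smooth goes back to Silverman and Young (1987). For sample quantiles and $L^1$ regression, smoothing is known to improve an $n^{-1/4}$ rate; see Hall et al.\ (1989), Falk and Reiss (1989), and De Angelis et al.\ (1993), who also obtain the rate $n^{-2/5}$. In those problems the slow rate reflects the random fluctuation of an implicit density estimate at one point. In ours the leading error is deterministic and has a fixed sign. Our use of the Bessel process at a Brownian maximum comes from Asmussen et al.\ (1995). Corrections of a similar form for processes observed on a grid are due to Broadie et al.\ (1997) and Bisewski and Ivanovs (2020). Coupling resampling schemes through common uniform variables, which we use for Theorem \ref{th-rate}, follows Neumeyer and Van Keilegom (2017).

Section \ref{sec-np} treats nonparametric regression and Section \ref{sec-lin} the linear model. Section \ref{sec-disc} relates the results to published simulations and states their limits. Regularity conditions and proofs are in the Appendix.

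\section{Nonparametric regression}\label{sec-np}

Let $X_i\in[0,1]$ have density $f_X$, and let $\hat m$ be the local linear estimator with kernel $k$ and bandwidth $h$. Let $\hat F_0$ be the empirical distribution function of the residuals $Y_i-\hat m(X_i)$ after centring at their mean. For $s=s_n\ge0$ put $\hat F_s=\hat F_0*\phi_s$, where $\phi_s$ is the $N(0,s^2)$ density and $s=0$ means no smoothing.

Draw $\eps_1^*,\dots,\eps_n^*$ independently from $\hat F_s$, set $Y_i^*=\hat m(X_i)+\eps_i^*$, and refit. Let $\hat F_s^*$ be the empirical distribution function of the new centred residuals. With $\|\cdot\|$ the supremum norm, define
\[
T_n=\sqrt n\,\|\hat F_0-F\|,\qquad T_s^*=\sqrt n\,\|\hat F_s^*-\hat F_s\| .
\]
Write $P^*$ for probability given the data. Fix $\alpha\in(0,1)$, and let $\hat q_s$ be the $(1-\alpha)$-quantile of $T_s^*$ under $P^*$. The band $\hat F_0\pm n^{-1/2}\hat q_s$ covers $F$ with probability $P(T_n\le\hat q_s)$.

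For a Brownian bridge $B$ put
\[
Z=\sigma^{-1}\int_0^1F^{-1}\,dB,\qquad W(y)=B(F(y))+\sigma Zf(y).
\]
This is the limit of the residual process. Let $\Lambda$ be the distribution function of $\|W\|$, let $q$ be its $(1-\alpha)$-quantile, and let $\Upsilon$ be the point where $|W|$ is largest. The leading error term has two ingredients. The first is the weighted density $\lambda$ given by
\[
\lambda(x,z)\,dx=E\big[f(\Upsilon)^{1/2}\,I\{\|W\|\in dx\}\mid Z=z\big].
\]
It has a continuous and strictly positive version for $x>0$ (Lemma \ref{lem-exp}).

The second describes the echo near $\Upsilon$. Let $A$ be a two-sided standard Brownian motion. Independently, let $\cR(v)$ and $\cR(-v)$, $v\ge0$, be two independent three-dimensional Bessel processes started at $0$. For a probability measure $\mu$ with finite mean and for $0\le a<\infty$, set
\begin{align}
\Xi_{\mu,a}(v)&=\iint\{A(v+aw+t)-A(v+aw)\}\,\mu(dt)\,\phi_1(w)\,dw,\nonumber\\
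\gamma_a(\mu)&=E\sup_{v\in\R}\{\Xi_{\mu,a}(v)-\cR(v)\},\label{gamma}
\end{align}
and put $\Xi_{\mu,\infty}=0$ and $\gamma_\infty=0$. We show that $0<\gamma_a(\mu)<\infty$ whenever $a<\infty$ and $\mu$ is not the point mass at $0$.

In the present model $\mu$ is the law of $\sigma\kappa Nf_X(X)^{-1/2}$, where $N$ is standard normal and independent of $X$, and $\kappa^2=\int k^2+\int(k*k-k)^2$. We say that an event holds \emph{with high probability} (w.h.p.) if its probability is $1-O(n^{-D})$ for every $D$. Throughout, $\cX$ is an arbitrary compact subinterval of $(0,\infty)$.

\begin{Theorem}\label{th-np}
Assume \ref{A1} and \ref{A2}. Put $\tau=(nh)^{-1/2}$ and $\Gamma_a(x)=\gamma_a(\mu)\,E\lambda(x,Z)$. Let $0\le s\le n^{-1/4}$ and $s/\tau\to a\in[0,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item For some $c>0$, $\ \sup_{x\in\cX}|P(T_n\le x)-\Lambda(x)|=O(n^{-c}\tau^{1/2})$.
\item For every $\epsilon>0$, with high probability,
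\begin{equation}\label{exp}
\sup_{x\in\cX}\big|P^*(T_s^*\le x)-P(T_n\le x)+\tau^{1/2}\Gamma_a(x)\big|\le\epsilon\,\tau^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{cov}
P(T_n\le\hat q_s)=1-\alpha+\tau^{1/2}\Gamma_a(q)+o(\tau^{1/2}).
\end{equation}
\item The function $\Gamma_a$ is finite and continuous. It is strictly positive if $a<\infty$, and zero if $a=\infty$. If $s\ge n^{c_0}\tau$ for some $c_0>0$, the remainders in \eqref{exp} and \eqref{cov} are $O(n^{-c}\tau^{1/2})$ for some $c>0$.
\end{enumerate}
\end{Theorem}

The non-smooth bootstrap is the case $a=0$. By passing to subsequences one sees that, among bandwidths $s\le n^{-1/4}$, the coverage error is $o(\tau^{1/2})$ if and only if $s/\tau\to\infty$.

The answer can be different for a test. Let $\hat F_0^-$ be the empirical distribution function of the centred residuals with their signs reversed. Symmetry of $F$ can be tested with $S_n=\sqrt n\|\hat F_0-\hat F_0^-\|$; see Neumeyer and Dette (2007) for tests of this kind. Let $\hat c$ be the bootstrap $(1-\alpha)$-quantile of this statistic when the errors are drawn, without smoothing, from $(\hat F_0+\hat F_0^-)/2$.

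\begin{Theorem}\label{th-sym}
Assume \ref{A1} and \ref{A2}, and let $F$ be symmetric. Then, for some $c>0$,
\[
P(S_n>\hat c)=\alpha+O\{n^{-c}(nh)^{-1/4}\}.
\]
\end{Theorem}

Both theorems are proved in the Appendix.

\section{Linear model}\label{sec-lin}

Now let $Y_i=\mathbf x_{ni}^T\vartheta+\eps_i$, with fixed vectors $\mathbf x_{ni}\in\R^p$ that include an intercept, and fit by least squares. Define $\hat F_s$, $T_n$, $T_s^*$ and $\hat q_s$ as before. The limit process is again $W$.

Let $\mathbf x$ have the limiting design distribution, put $\Sigma=E\mathbf x\mathbf x^T$, and let $N\sim N(0,\Id_p)$ be independent of $\mathbf x$. The measure in \eqref{gamma} is now random. Let $\mu$ be the conditional law of $\sigma\mathbf x^T\Sigma^{-1/2}N$ given $N$, and let $Z=(E\mathbf x)^T\Sigma^{-1/2}N$, which is standard normal.

\begin{Theorem}\label{th-lin}
Assume \ref{A1} and \ref{AL}. Then statements (i)--(iii) of Theorem \ref{th-np} hold with $\tau=n^{-1/2}$ and $\Gamma_a(x)=E[\gamma_a(\mu)\lambda(x,Z)]$. In particular,
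\[
n^{1/4}\{P(T_n\le\hat q_0)-(1-\alpha)\}\longrightarrow\Gamma_0(q)\in(0,\infty).
\]
\end{Theorem}

The effect is present already for a single unknown mean. There $\mu$ is the point mass at $\sigma Z$, and Brownian scaling gives
\[
\Gamma_0(x)=\sigma^{1/2}\,E\big[|Z|^{1/2}\lambda(x,Z)\big]\;E\sup_v\{A(v+1)-A(v)-\cR(v)\}.
\]
The next result quantifies the gain from smoothing, for any $p$.

\begin{Theorem}\label{th-rate}
Assume \ref{A1} and \ref{AL}, let $n^{-1/3}\le s\le n^{-1/5}$, and put $\epsilon_n=s^2+(ns)^{-1/2}$. Then, with high probability,
\[
\sup_{x\in\cX}|P^*(T_s^*\le x)-P(T_n\le x)|\le n^{o(1)}\epsilon_n .
\]
Also $|P(T_n\le\hat q_s)-(1-\alpha)|\le n^{o(1)}\epsilon_n$. For $s=n^{-1/5}$ both bounds are $n^{-2/5+o(1)}$.
\end{Theorem}

The proofs are in the Appendix.

\section{Discussion}\label{sec-disc}

Neumeyer and Van Keilegom (2017) simulate with $h$ of order $n^{-0.3}$ and $s=n^{-1/4}/2$. For these choices Theorem \ref{th-np} gives an error of order $n^{-0.175}$ without smoothing, and of polynomially smaller order with it. The sign and the slow decay agree with their Table 1. For example, at $n=1000$ their least squares distance exceeds its non-smooth bootstrap median in $39\%$ of the runs, and its smooth bootstrap median in $48\%$. They point to the steps of $\hat F_0$ as a possible cause. By \eqref{echo}, what matters for the supremum is the Brownian roughness of $\hat F_0$ on the scale $\tau$, which is much larger than a single step.

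The agreement is only qualitative, since they use other distances and the Nadaraya--Watson estimator. We do not treat quadratic statistics, and we use the local linear estimator to avoid boundary bias. Condition \ref{A1} requires exponential tails. The bound in Theorem \ref{th-rate} is not claimed to be sharp, and we have no closed form for $\gamma_a$.

\appendix
\section{Proofs}

\subsection{Conditions and preliminaries}

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The density $f$ is positive and twice continuously differentiable, and $f,f',f''$ are bounded. Further, $\int f'^2/f<\infty$ and $f\ge cF(1-F)$ for some $c>0$.
\item\label{A2} The $X_i$ are i.i.d.\ with a continuous positive density on $[0,1]$, and $m\in C^2[0,1]$. The kernel $k$ is a symmetric Lipschitz density that vanishes outside $[-1,1]$, and $h\asymp n^{-\varrho}$ with $1/5<\varrho<1/3$.
\end{enumerate}
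\begin{enumerate}[label=(\textbf{AL})]
\item\label{AL} The dimension $p$ is fixed. The $\mathbf x_{ni}$ are uniformly bounded and have first coordinate $1$. Their empirical distribution converges weakly to the law of $\mathbf x$, and $\Sigma$ is invertible.
\end{enumerate}
Condition \ref{A1} holds for normal and logistic errors and for finite normal mixtures.

The letter $\ell$ stands for deterministic sequences of size $n^{o(1)}$, which may change from place to place. We write $U\prec V$, or $U=O_\prec(V)$, if $|U|\le\ell V$ w.h.p. Equivalently, $|U|\le n^\epsilon V$ w.h.p.\ for every $\epsilon>0$. This follows from a bound $\ell V$ on each $L^r$ norm of $U$. Such bounds are uniform in the indices that occur, and polynomially many may be combined. A statement proved for all deterministic sequences obeying given bounds holds uniformly over them, so it may be applied conditionally on the data. For vectors, $\|\cdot\|$ is the maximum norm. We write $\cW_r$ for Wasserstein distances and $|\mu|=\int|t|\,\mu(dt)$.

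Put $Q=F^{-1}$, $e(y)=\int_{-\infty}^ytf(t)\,dt$ and $\psi=e/\sigma+\sigma f$. By \ref{A1}, $F$ has exponential tails. Since $f\ge0$, Taylor's formula gives $f'^2\le2\|f''\|f$. Differentiating $f^2$ and $f'^3$, and applying the Cauchy--Schwarz inequality to $e$, we get
\begin{equation}\label{hold}
\begin{split}
|f(y)-f(y')|+|\psi(y)-\psi(y')|&\le C|F(y)-F(y')|^{1/2},\\
|f'(y)-f'(y')|&\le C|F(y)-F(y')|^{1/3}.
\end{split}
\end{equation}
It follows that $f+|\psi|\le C\{F(1-F)\}^{1/2}$ and that $e$ and $\psi$ are Lipschitz. Also $|(\psi\circ Q)'(u)|\le C/\{u(1-u)\}$.

An \emph{$F$-Brownian motion} is a process $\beta=\sB\circ F$ with $\sB$ a standard Brownian motion. Define
\[
\cL\beta=\beta-\beta(\infty)F-\sigma^{-2}e\int y\,d\beta(y),\qquad V_z=\cL\beta+z\psi .
\]
Then $\cL\beta$ has the law of $\beta$ conditioned on $\beta(\infty)=\int y\,d\beta=0$. If $Z$ is standard normal and independent of $\beta$, then $(V_Z,Z)$ has the law of $(W,Z)$, and $V_Z-\beta$ is Lipschitz with constant $O_\prec(1)$.

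We use freely that $|\sB(u)-\sB(u')|\prec|u-u'|^{1/2}+n^{-1}$, uniformly on $[0,1]$. With $\cU=[\log^{-2}n,1-\log^{-2}n]$, the reflection principle gives
\begin{equation}\label{tail}
\sup_{F(y)\notin\cU}|V_z(y)|\le C\log^{-1/4}n\quad\text{w.h.p., for }|z|\le\log^{3/4}n .
\end{equation}
Note that $|Z|\le\log^{3/4}n$ w.h.p. Gaussian measures are log-concave (Borell, 1974), and $0<\Lambda<1$ on $(0,\infty)$. Hence $\Lambda$ is locally Lipschitz and strictly increasing there.

In both models the fitted values are $SY$ for a matrix $S$ with $S\one=\one$. The centred residuals are $(\Id-H)Y$, where $H=S+n^{-1}\one\one^T(\Id-S)$. Let $\mathbf m$ be the vector of means. The original and the bootstrap residual vectors are $\eps-H\eps-b$ and $\eps^*-H\eps^*-b^*$, where
\begin{equation}\label{bstar}
b=(H-\Id)\mathbf m,\qquad b^*=Hb+(H^2-H)\eps .
\end{equation}
Let $\xi,\xi^*$ be independent $N(0,\sigma^2\Id_n)$ vectors. Put $Z^*=\one^T\xi^*/(\sigma\sqrt n)$, and let $\mu_n$ be the empirical distribution of the entries of $\tau^{-1}\{H\xi^*+(H^2-H)\xi\}$.

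\begin{Lemma}\label{lem-H}
Assume \ref{AL}, or assume \ref{A2} and condition on a design in a suitable set of high probability. For $\eta=n^{-c}$ with a small $c\in(0,1/6]$, and for large $n$, the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $H\one=H^T\one=\one$ and $|H_{ij}|\le C\tau^2$. The absolute row and column sums of $H$ are bounded. Also $\|b\|\le C\eta\tau$, $\tau\ge n^{-1/2}$ and $\sqrt n\,\tau^{3/2}\le\eta$.
\item\label{H2} The indices can be split into $M\le\eta\sqrt{n\tau}$ groups with the following property. If $\Pi$ is the matrix that averages within groups and $\bar H=\Pi H\Pi$, then every row of $H-\bar H$ has Euclidean norm at most $C\eta\tau$.
\item\label{H3} There are sets $\mathcal E_n$, containing $\xi$ w.h.p., such that along any sequence of fixed $\xi\in\mathcal E_n$ the pair $(Z^*,\mu_n)$ converges in law to $(Z,\mu)$, with the metric $\cW_1$ for the second component. Along such sequences every moment of $|\mu_n|$ is bounded.
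\end{enumerate}
Under \ref{A2} there is also a symmetric nonrandom $\bar\mu_n$ with $\cW_1(\mu_n,\bar\mu_n)\prec\sqrt h$.
\end{Lemma}

\noindent{\bf Proof.} Under \ref{AL} we have $H^2=H$, $b=0$ and $H_{ij}=z_i^Tz_j/n$. Here the vectors $z_i=\Sigma_n^{-1/2}\mathbf x_{ni}$ are bounded, and $\Sigma_n=n^{-1}\sum\mathbf x_{ni}\mathbf x_{ni}^T$. Grouping the $z_i$ by cubes of side $\eta$ gives \ref{H2} with $M=O(\eta^{-p})$. The entries of $\tau^{-1}H\xi^*$ are $\sigma z_i^TN$ with $N\sim N(0,\Id_p)$, and their mean is $\sigma Z^*$. This gives \ref{H3}.

Under \ref{A2}, Bernstein's inequality shows that w.h.p.\ all subintervals of $[0,1]$ of length at least $h/\log n$ have empirical mass $1+o(1)$ times their probability. Fix such a design. The normalized $2\times2$ moment matrices of the local linear fit then have bounded inverses, and are $C/h$-Lipschitz in the location. Hence $S_{ij}=\tau^2K_n(X_i,X_j)$, where $K_n$ is bounded, is $C/h$-Lipschitz, and vanishes when its arguments differ by more than $h$. The entries of $H-S$ are $O(1/n)$, and $\|b\|=O(h^2)$. This gives \ref{H1}. Grouping by intervals of length $\eta h$ gives \ref{H2} with $M=O(1/(\eta h))$. The numerical inequalities hold for small $c$ because $1/5<\varrho<1/3$.

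The rows of $H-S$ and $H^2-S^2$ have norm $O(n^{-1/2})=O(\tau\sqrt h)$. So replacing $H$ by $S$ moves $\mu_n$ by $O_\prec(\sqrt h)$. After this replacement the entries are centred normal with bounded variances. For $X_i\in[2h,1-2h]$ their variances are $\sigma^2\kappa^2/f_X(X_i)+o(1)$. Their average law $\bar\mu_n$ is therefore symmetric and tends to $\mu$.

Entries whose covariates are more than $4h$ apart are independent. Thus their empirical distribution function has variance at most $Che^{-t^2/C}$ at $t$, and its expected $\cW_1$-distance from $\bar\mu_n$ is $O(\sqrt h)$. This distance is a $C\sqrt h$-Lipschitz function of $(\xi,\xi^*)$, so Gaussian concentration yields $\cW_1(\mu_n,\bar\mu_n)\prec\sqrt h$. Let $\mathcal E_n$ consist of those $\xi$ for which this bound holds with conditional probability at least $1-1/n$. Concentration in $\xi^*$ bounds the moments, and \ref{H3} follows. \hfill$\Box$

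\medskip
We work conditionally on the design from now on. The conclusions hold along every sequence of designs as in the lemma, and hence unconditionally. The matrix $\bar H$ obeys the same bounds on entries, rows and columns as $H$. We note that $M\tau\le\eta^2$ and $\sqrt\tau\le n^{-1/6}\le\eta$. Properties \ref{H1} and \ref{H2} remain true if $\eta$ is replaced by $\eta^{1/3}$.

\subsection{Gaussian approximation}

The next lemma applies to the original sample and to bootstrap samples. The distribution $G$ may be discrete.

\begin{Lemma}\label{lem-sa}
Assume \ref{A1}, \ref{H1} and \ref{H2}. Let $G$ be a nonrandom distribution function with mean zero and $\int|y|^rdG\prec1$ for each $r$. Suppose that $\Delta=\sqrt n(G-F)$ satisfies $\|\Delta\|\prec1$ and
\begin{equation}\label{mod}
|\Delta(y)-\Delta(y')|\prec\min\big\{|y-y'|^{1/2}+\sqrt{\eta\tau},\ |F(y)-F(y')|^{1/3}+\eta\big\}.
\end{equation}
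Let $b$ be any nonrandom vector with $\one^Tb=0$, $\|b\|\prec\tau$ and $\|b-\Pi b\|\prec\eta\tau$.

One can construct i.i.d.\ $\eps_i\sim G$, a vector $\xi\sim N(0,\sigma^2\Id_n)$, and an $F$-Brownian motion $\beta$ independent of $\xi$, such that the following holds. Let $\hat G$ be the empirical distribution function of the entries of $\eps-H\eps-b$. Put $Z=\one^T\xi/(\sigma\sqrt n)$, $W=\cL\beta+Z\psi$ and $d=H\xi+b$. Then $\|H(\eps-\xi)\|\prec\eta\tau$ and
\[
\Big\|\sqrt n(\hat G-G)-W-\frac1n\sumi\{\Delta(\cdot+d_i)-\Delta\}\Big\|\prec\eta^{1/6}\sqrt\tau .
\]
\end{Lemma}

\noindent{\bf Proof.} \emph{Step 1: replacing $H$ by $\bar H$.} Put $\delta=H\eps+b$, $\bar\delta=\bar H\eps+\Pi b$, $v=\delta-\bar\delta$ and $D=H-\bar H$. Rosenthal's inequality gives $\|\delta\|\prec\tau$ and $\|v\|\prec\eta\tau$, and \ref{H1} gives $\sum v_i=0$. We claim that
\begin{equation}\label{repl}
\sup_y\Big|\sumi\big(I\{\eps_i\le y+\delta_i\}-I\{\eps_i\le y+\bar\delta_i\}\big)\Big|\prec\sqrt{n\eta\tau}.
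\end{equation}
Since $\|\eps\|\prec1$, a grid and monotonicity reduce this to a fixed $y$, with the thresholds moved by at most $1/n$. We prove the upper bound; the lower bound is symmetric.

Let $J=(y-\ell\tau,y+\ell\tau]$, with $\ell$ so large that $\|\delta\|+\|\bar\delta\|\le\ell\tau/2$ w.h.p. Put $\iota_i=I\{\eps_i\in J\}$ and $\pi=E\iota_i$. Only indices with $\iota_i=1$ contribute to the sum. By \eqref{mod} and $\tau^2\le\eta\sqrt{\tau/n}$,
\begin{equation}\label{loc}
G(t)-G(t')=f(y)(t-t')+O_\prec\big\{n^{-1/2}(|t-t'|+\eta\tau)^{1/2}\big\},\qquad t,t'\in\bar J .
\end{equation}
In particular $\pi\prec\tau$ and $f(y)\prec\pi/\tau+(n\tau)^{-1/2}$. If $n\pi\le1$, then $\sum\iota_i\prec1$ and we are done. So let $n\pi>1$, in which case $\sum\iota_i\prec n\pi$.

Let $\eps^\circ$ be $\eps$ with all entries in $J$ replaced by $y$, and let $\delta^\circ,\bar\delta^\circ$ be the corresponding shifts. By Bernstein's inequality,
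\[
|\delta_i-\delta_i^\circ|\prec\tau\sum_j|H_{ij}|\iota_j\prec\tau(\pi+\tau^2)\prec\tau^2,
\]
and the same holds for $\bar\delta$. Put $t_i=y+\delta_i^\circ+\ell\tau^2$ and $t_i'=y+\bar\delta_i^\circ-\ell\tau^2$, for a large enough $\ell$. Then w.h.p.\ these points lie in $J$, and our sum is at most
\[
\sumi\iota_i\big(I\{\eps_i\le t_i\}-I\{\eps_i\le t_i'\}\big).
\]
Given $(\iota,\eps^\circ)$, the thresholds are fixed, and the $\eps_i$ with $\iota_i=1$ are independent with law $G$ conditioned on $J$. By \eqref{loc} the conditional variance is $O_\prec(n\eta\tau)$, and the conditional mean is
\[
\frac{f(y)}\pi\sumi\iota_iv_i+O_\prec(\sqrt{n\eta\tau})=\frac{f(y)}\pi\sumi(\iota_i-\pi)v_i+O_\prec(\sqrt{n\eta\tau}).
\]

Insert $v=D\eps+(b-\Pi b)$ in the last sum. The diagonal of $D$ contributes $O_\prec(n\pi\tau^2)$, and $b-\Pi b$ contributes $O_\prec(\sqrt{n\pi}\,\eta\tau)$. The off-diagonal part is four times the average, over all subsets $\mathcal S$ of the indices, of
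\[
\sum_{i\in\mathcal S}(\iota_i-\pi)\sum_{j\notin\mathcal S}D_{ij}\eps_j .
\]
The inner sums are independent of $(\iota_i)_{i\in\mathcal S}$, and their maximum has $L^r$ norm $O_\prec(\eta\tau)$. By the inequalities of Rosenthal and Minkowski, this part is also $O_\prec(\sqrt{n\pi}\,\eta\tau)$. Finally, $n\tau^2\le\eta\sqrt{n\tau}$ and
\[
f(y)\sqrt{n/\pi}\;\eta\tau\prec\eta\sqrt{n\pi}+\eta\sqrt{\tau/\pi}\prec\eta\sqrt{n\tau}.
\]
Conditional use of Bernstein's inequality now gives \eqref{repl}.

\emph{Step 2: coupling within groups.} Let group $g$ have size $n_g=nw_g$. Take $\xi$, and put $Z_g=\sum_{i\in g}\xi_i/(\sigma\sqrt{n_g})$. Take independent standard Brownian motions $\sB_g$, independent of $\xi$. Let $\sigma_G^2$ be the variance of $G$, let $e_G(u)=\int_0^uG^{-1}$, and define
\[
Z_g'=\sigma_G^{-1}\int_0^1G^{-1}d\sB_g,\qquad B_g(u)=\sB_g(u)-u\sB_g(1)+(Z_g-Z_g')\,e_G(u)/\sigma_G .
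\]
The $B_g$ are independent Brownian bridges, and $-\int B_g(G(y))\,dy=\sigma_GZ_g$. By Koml\'os et al.\ (1975), there are independent uniform variables $U_i$ such that, for all $t\ge0$,
\[
P\Big(\sup_u\Big|\sum_{i\in g}(I\{U_i\le u\}-u)-\sqrt{n_g}B_g(u)\Big|>C\log n+t\Big)\le Ce^{-t/C}.
\]
Set $\eps_i=G^{-1}(U_i)$.

The hypotheses give $\int(1+|y|)|G-F|\,dy\prec n^{-1/2}$, so $\sigma_G-\sigma\prec n^{-1/2}$. Put $u=G(y)$ in the coupling and integrate over $|y|\le\ell$. The rest of the line is negligible by the moment bounds. This gives $\sum_{i\in g}(\eps_i-\xi_i)\prec1$ for every $g$.

With $\bar d=\bar H\xi+\Pi b$, the entry and column bounds in \ref{H1} then yield
\[
\|\bar\delta-\bar d\|\prec M\tau^2\le\eta\tau,\qquad \sum_gw_g|\bar\delta_g-\bar d_g|\prec M/n .
\]
Here $\bar\delta_g$ and $\bar d_g$ denote the common values within group $g$. Together with \ref{H2}, this shows that $\|H(\eps-\xi)\|\prec\eta\tau$ and $\|\bar\delta-d\|\prec\eta\tau$.

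By \eqref{repl} and $M/\sqrt n\le\eta\sqrt\tau$, uniformly in $y$,
\[
\sqrt n(\hat G-G)(y)=\sum_g\sqrt{w_g}B_g(G(y+\bar\delta_g))+\sqrt n\sum_gw_g\{G(y+\bar\delta_g)-G(y)\}+O_\prec(\sqrt{\eta\tau}).
\]
Write $G=F+n^{-1/2}\Delta$ and use $\sum\bar\delta_i=\sum\eps_i$. By Taylor's formula and \eqref{mod}, the second sum is
\[
\sigma Zf(y)+\frac1n\sumi\{\Delta(y+d_i)-\Delta(y)\}+O_\prec(\sqrt{\eta\tau}).
\]
In the first sum we may replace $\bar\delta_g$ by $\bar d_g$. Indeed, $|G(t)-G(t')|\prec|t-t'|+\sqrt{\eta\tau/n}$, so the Cauchy--Schwarz inequality bounds the change by
\[
\ell\sqrt M\,\big(M/n+\sqrt{\eta\tau/n}\big)^{1/2}\prec\sqrt{\eta\tau}.
\]

\emph{Step 3: summing the groups.} Define
\[
\tilde\beta(y)=\sum_g\sqrt{w_g}\,\sB_g(G(y+\bar d_g)),\qquad \bar G(y)=\sum_gw_gG(y+\bar d_g).
\]
Given $\xi$, the process $\tilde\beta$ is Gaussian with independent increments and variance function $\bar G$. We have $G(y+\bar d_g)-F(y)\prec\tau$. H\"older's inequality gives $|e_G(u)-e_G(u')|\prec|u-u'|+n^{-1}$, and $\|e_G\circ F-e\|\le\int|G-F|$. Hence $e_G(G(y+\bar d_g))-e(y)\prec\tau$. Also
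\[
\sum_g\sqrt{w_g}Z_g=Z,\qquad \sigma_G\sum_g\sqrt{w_g}Z_g'=\int y\,d\tilde\beta+\sum_g\sqrt{w_g}\,\bar d_g\sB_g(1).
\]
Since $\sum\sqrt{w_g}\le\sqrt M$ and $\sqrt M\tau\le\eta\sqrt\tau$, we obtain
\[
\sum_g\sqrt{w_g}B_g(G(y+\bar d_g))=\cL\tilde\beta(y)+Ze(y)/\sigma+O_\prec(\eta\sqrt\tau).
\]

\emph{Step 4: changing time.} Enlarging the probability space, write $\tilde\beta=\tilde\sB\circ\bar G$, where $\tilde\sB$ is a standard Brownian motion given $\xi$. We have $\sqrt n(\bar G-F)=\Delta+\sigma Zf+O_\prec(\sqrt\tau)$. By \eqref{hold}, this function obeys the second bound in \eqref{mod}.

Let $\varphi$ be the piecewise linear interpolant of $\bar G\circ Q$ on $\lceil1/\eta\rceil$ equal subintervals of $[0,1]$. Then
\[
\|\bar G-\varphi\circ F\|\prec n^{-1/2}\eta^{1/3},\qquad \|\varphi'-1\|\prec n^{-1/2}/\eta .
\]
Write $\tilde\sB(\varphi(u))=\int_0^u\sqrt{\varphi'}\,d\sB$, where $\sB$ is a standard Brownian motion given $\xi$. Then $\beta=\sB\circ F$ is independent of $\xi$, and
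\[
\|\tilde\beta-\beta\|\prec n^{-1/4}\eta^{1/6}+n^{-1/2}/\eta\prec\eta^{1/6}\sqrt\tau .
\]
Integrating by parts on $[-\ell,\ell]$, and using the moment bounds outside this interval, gives the same bound for $\int y\,d(\tilde\beta-\beta)$. It therefore holds for $\|\cL\tilde\beta-\cL\beta\|$. Adding the terms proves the lemma. \hfill$\Box$

\subsection{The supremum of the perturbed process}

Let $J_j=[j\tau,(j+1)\tau]$ for $j\in\mathbb Z$. For $r\ge1$ define the event
\[
\cN_j(r)=\Big\{\|V_z\|\le x+r\sqrt\tau,\quad\sup_{J_j}|V_z|\ge x-r\sqrt\tau\Big\}.
\]

\begin{Lemma}\label{lem-block}
Assume \ref{A1}. Uniformly in $x\in\cX$, $|z|\le\log^{3/4}n$, $\mathcal J\subset\mathbb Z$ and $1\le r_j\le\tau^{-1/4}$, and for every $D$,
\[
P\Big(\bigcup_{j\in\mathcal J}\cN_j(r_j)\Big)\le Ce^{z^2/8}\,\tau^{3/2}\sum_{j\in\mathcal J}\frac{r_j^3}{1+j^2\tau^2}+O(n^{-D}).
\]
\end{Lemma}

\noindent{\bf Proof.} By \eqref{tail} only blocks that meet $Q(\cU)$ matter, and there are fewer than $n$ of them. By reflection it suffices to treat $j\le0$ and the case in which $+V_z$ comes close to $x$.

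Given $\beta$ on $(-\infty,1]$, the vector $(\beta(\infty),\int y\,d\beta)$ is Gaussian with a fixed nonsingular covariance matrix. Hence, on this half-line, the law of $\cL\beta$ has a bounded density with respect to that of $\beta$. We may therefore replace $V_z\circ Q$ by $Y(t)=\sB(t)+z\psi(Q(t))$, $t\le F(1)$.

Let $[u,u']=F(J_j)$, let $\omega$ be the oscillation of $Y$ on $[u,u']$, and put $\theta=2r_j\sqrt\tau+\omega$. Then $E\theta^3\le Cr_j^3\tau^{3/2}$, and $\theta\le x/2$ w.h.p. Fix $c_1>0$ so small that $u'+c_1u\le F(1)$. The event implies
\[
|Y(u)-x|\le\theta,\qquad \sup_{[u/2,u]}Y-Y(u)\le\theta,\qquad \sup_{[u',u'+c_1u]}Y-Y(u')\le\theta .
\]
Condition on the increments over $[u,u']$, which fixes $\theta$. The third event is then independent of the first two.

The formula for crossing a straight line gives, for $\zeta\ge0$,
\[
P(\sB(t)\le\theta+\zeta t\text{ for all }t\le t_0)\le C\theta(t_0^{-1/2}+\zeta).
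\]
The drift of $Y$ is $C|z|/u$-Lipschitz on $[u/2,F(1)]$. So the third event has probability at most $C\theta(1+|z|)/u$.

Given $\sB(u)$, the process $\sB(u-t)-\sB(u)$ is a Brownian bridge plus the drift $-t\sB(u)/u$. On $[0,u/2]$ the law of the bridge has density at most $\sqrt2$ with respect to Wiener measure. On the first event, $|\sB(u)|\le C(1+|z|)$. So the second event obeys the same bound, conditionally on the first.

The first event has probability at most
\[
C\theta u^{-1/2}\exp\{-(x/2-C|z|\sqrt u)_+^2/(2u)\}\le C\theta u^{-1/2}e^{z^2/16}e^{-c_2/u}.
\]
Here we used $(p_1-p_2)_+^2\ge\epsilon(p_1^2/2-p_2^2)$ for $p_1,p_2\ge0$ and a small $\epsilon$. Multiply the three bounds and take expectations. Finally, $u^{-5/2}e^{-c_2/u}\le Cu\le C/(1+j^2\tau^2)$ by Chebyshev's inequality. \hfill$\Box$

\medskip
For an $F$-Brownian motion $\beta$ that is independent of $V_z$, define the echo
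\[
R_{\beta,\mu}(y)=\iint\{\beta(y+sw+\tau t)-\beta(y+sw)\}\,\mu(dt)\,\phi_1(w)\,dw,
\]
and put
\[
\mathcal D_n(x,z,\mu)=\tau^{-1/2}\{P(\|V_z\|\le x)-P(\|V_z+R_{\beta,\mu}\|\le x)\}.
\]

\begin{Lemma}\label{lem-exp}
Assume \ref{A1} and $s/\tau\to a\in[0,\infty]$.
\begin{enumerate}[label=(\alph*)]
\item $0\le\gamma_a(\mu)\le C(1+|\mu|)^2$. If $a<\infty$ and $|\mu|>0$, then $\gamma_a(\mu)>0$.
\item $\lambda$ has a continuous positive version, with $\lambda(x,z)\le Ce^{z^2/8}$ for $x\in\cX$.
\item $|\mathcal D_n(x,z,\mu)|\le Ce^{z^2/8}(1+|\mu|)^2$ for $x\in\cX$, $|z|\le\log^{3/4}n$ and $|\mu|\le n^{1/100}$.
\item Let $x_n\to x>0$, $z_n\to z$ and $\cW_1(\mu_n,\mu)\to0$, all nonrandom. Then $\mathcal D_n(x_n,z_n,\mu_n)\to\gamma_a(\mu)\lambda(x,z)$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} \emph{Step 1: the constant.} Put $\theta_\mu(t)=\mu([t,\infty))-I\{t\le0\}$. For $a<\infty$,
\[
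\Xi(v)=\Xi_{\mu,a}(v)=\int(\theta_\mu*\phi_a)(t-v)\,dA(t)
\]
is a centred stationary Gaussian process. Minkowski's inequality gives $E\sup_{[0,1]}\Xi^4\le C(1+|\mu|)^2$.

Realize $\cR$ as the norm of a three-dimensional Brownian motion. For $j\ge1$, let $Y_j$ be $\sup_{[j,j+1]}|\Xi|$ plus the largest displacement of that motion from its position at time $j$ during $[j,j+1]$. Then $Y_j$ is independent of $\cR(j)$, and
\[
E\sup_{[j,j+1]}(\Xi-\cR)_+\le E(Y_j-\cR(j))_+\le Cj^{-3/2}EY_j^4 .
\]
Summing over $j$ and over both half-lines bounds $E\sup(\Xi-\cR)_+$ by $C(1+|\mu|)^2$.

If $|\mu|>0$, then $\theta_\mu*\phi_a$ is a nonzero element of $L^2$, so $\Xi(1)-\Xi(0)$ is nondegenerate. Hence
\[
\gamma_a(\mu)\ge E\max\{\Xi(0),\Xi(1)-\cR(1)\}=E\{\Xi(1)-\Xi(0)-\cR(1)\}_+>0 .
\]
This proves (a).

\emph{Step 2: truncation.} Write $V=V_z$, $R=R_{\beta,\mu}$ and $\rho_j=\tau^{-1/2}\sup_{J_j}|R|$. As in Step 1, $E\rho_j^4\le C(1+|\mu|)^2$. Also $\max_j\rho_j\le\tau^{-1/4}$ w.h.p. Fix $K\ge1$ and $L\ge2$, and put $\cI=[-L,L]$. Let $R^\circ$ be $R$ clipped to $[-K\sqrt\tau,K\sqrt\tau]$ on $\cI$, and let $R^\circ=0$ elsewhere. Call $j$ \emph{bad} if $\rho_j>K$ or $J_j\not\subset\cI$.

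Suppose that exactly one of $\|V+R\|$ and $\|V+R^\circ\|$ exceeds $x$. We claim that $\cN_j(K\vee\rho_j)$ occurs for some bad $j$. The exceedance takes place in a bad block, and this block will do if $\|V\|\le x+K\sqrt\tau$. Otherwise $\|V+R^\circ\|>x$, so $\|V+R\|\le x$. The block containing the maximizer of $|V|$ then satisfies $x+K\sqrt\tau<\|V\|\le x+\rho_j\sqrt\tau$. It is bad, and the claim holds for it.

Apply Lemma \ref{lem-block} given $R$, and then take expectations. This gives
\begin{equation}\label{trunc}
|P(\|V+R\|\le x)-P(\|V+R^\circ\|\le x)|\le Ce^{z^2/8}\sqrt\tau\,\Big\{\frac{(1+|\mu|)^2}K+\frac{K^3}L\Big\}+O(n^{-D}).
\end{equation}
The same argument with $R^\circ=0$, $K=1$ and all blocks declared bad proves (c).

\emph{Step 3: separating level and shape.} Write paths on $\cI$ as $\omega=t+\zeta$, where $t=\omega(-L)$. As reference measure, let $t$ have Lebesgue measure, and let $\zeta$ be the increment process of an $F$-Brownian motion from $-L$.

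The law of $V_z$ on $\cI$ has a density with respect to this measure. It is the product of the normal density of the starting point, the ratio of normal densities that comes from the two conditions defining $\cL\beta$, and the Cameron--Martin factor for the shift $z\psi$. Since $\psi'/f$ is continuously differentiable, integration by parts shows that this density is a positive continuous function of $z$ and of finitely many continuous linear functionals of $\omega$.

Given $V_z=\omega$ on $\cI$, the process outside $\cI$ is $O+m_{\omega,z}$. Here $O$ is a fixed centred Gaussian process. The continuous function $m_{\omega,z}$ depends linearly and continuously on $(\omega,z)$, agrees with $\omega$ at $\pm L$, and vanishes at $\pm\infty$. The Cameron--Martin space of $O$ contains all smooth functions with compact support outside $\cI$ and integral zero. These are uniformly dense among the continuous functions that vanish at $\pm L$ and $\pm\infty$, because any integral can be cancelled by a long low bump. So $P(\|O+m_{\omega,z}\|\le x)>0$ whenever $x>|\omega(-L)|\vee|\omega(L)|$. This probability is log-concave in $x$, hence continuous in $x$ on that range, and by monotonicity it is jointly continuous in $(x,z,\omega)$ there.

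Let $g_{x,z}(\omega)$ be the product of this probability and the density above. It is bounded on bounded sets. Let $M_\pm=\max_\cI(\pm\zeta)$, attained at $y_\pm$. Almost surely these points are unique and interior. Also $M_++M_-\ne2x$ almost surely, since the Brownian range has a density. Define
\[
g^\pm=g_{x,z}\big(\pm(x-M_\pm)+\zeta\big)\,I\{M_++M_-<2x\},\qquad \nu_{x,z}(\mathcal A)=\sum_\pm E[g^\pm I\{y_\pm\in\mathcal A\}]
\]
for Borel sets $\mathcal A\subset(-L,L)$. The substitution $t=\pm(x-M_\pm)$ shows that $\nu_{x,z}(\mathcal A)$ is the density in $x$ of $P(\Upsilon\in\mathcal A,\|V_z\|\in dx)$, where $\Upsilon$ maximizes $|V_z|$. By dominated convergence it is continuous in $(x,z)$. It therefore does not depend on $L$, and it defines a nonzero measure $\nu_{x,z}$ on $\R$.

Apply Lemma \ref{lem-block} with $r_j=1$ to the event $x<\|V_z\|\le x+\sqrt\tau$, and let $n\to\infty$. This gives $\nu_{x,z}(\R)\le Ce^{z^2/8}$ and $\nu_{x,z}(\cI^c)\le Ce^{z^2/8}/L$. Thus $\lambda(x,z)=\int\sqrt f\,d\nu_{x,z}$ satisfies (b).

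Now take $R=R_{\beta,\mu_n}$. Put $\Theta_\pm=\tau^{-1/2}\{\max_\cI\pm(\zeta+R^\circ)-M_\pm\}$, so that $|\Theta_\pm|\le K$. Then
\[
P(\|V_{z_n}+R^\circ\|\le x_n)=E\int g_{x_n,z_n}(t+\zeta)\,I\{M_-+\sqrt\tau\Theta_--x_n\le t\le x_n-M_+-\sqrt\tau\Theta_+\}\,dt .
\]
The same formula with $\Theta_\pm=0$ gives $P(\|V_{z_n}\|\le x_n)$. The two ranges of integration differ by a set of length at most $2K\sqrt\tau$. Bounded convergence yields
\begin{equation}\label{lin}
\tau^{-1/2}\{P(\|V_{z_n}\|\le x_n)-P(\|V_{z_n}+R^\circ\|\le x_n)\}=\sum_\pm E[g^\pm\Theta_\pm]+o(1).
\end{equation}

\emph{Step 4: the neighbourhood of the maximum.} Condition on $y_+$. In the time scale $F$, the paths of $M_+-\zeta$ to the left and to the right of $y_+$ are independent Brownian meanders (Denisov, 1984). The law of a meander is absolutely continuous with respect to that of the three-dimensional Bessel process on the same interval (Imhof, 1984). We may thus compute under the law of $\cR$, with $g^+$ multiplied by an integrable density.

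Under this law, $\tau^{-1/2}\cR(\tau\,\cdot)$ is a copy of $\cR$. By Blumenthal's zero--one law it is asymptotically independent of $\cR$ itself, on bounded intervals. Since $|R^\circ|\le K\sqrt\tau$ and $\cR$ is transient, the maximum defining $\Theta_+$ is attained within $O_P(\tau)$ of $y_+$.

The process $\tau^{-1/2}R(y_++\tau v)$ is independent of $\cR$. It is centred Gaussian, its increments have variance at most $C|v-v'|$, and its covariance is
\[
\int\theta_n(t-v)\,\theta_n(t-v')\,f(y_++\tau t)\,dt,\qquad \theta_n=\theta_{\mu_n}*\phi_{s/\tau}.
\]
We have $|\theta_\mu|\le1$, $\int|\theta_\mu|=|\mu|$ and $\int|\theta_{\mu_n}-\theta_\mu|=\cW_1(\mu_n,\mu)$. So $\theta_n$ converges in $L^2$ to $\theta_\mu*\phi_a$, or to $0$ if $a=\infty$. The process therefore converges weakly, locally uniformly, to $f(y_+)^{1/2}\Xi$.

The same argument applies at $y_-$. With $[\cdot]_K$ denoting clipping to $[-K,K]$, the right side of \eqref{lin} tends to
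\[
\int_\cI E\sup_v\big\{[f(y)^{1/2}\Xi(v)]_K-f(y)^{1/2}\cR(v)\big\}\,\nu_{x,z}(dy).
\]
The supremum lies between $-f(y)^{1/2}|\Xi(0)|$ and $f(y)^{1/2}\sup(\Xi-\cR)_+$. Let $L\to\infty$ and then $K\to\infty$. Dominated convergence and \eqref{trunc} give (d). \hfill$\Box$

\medskip
Lemma \ref{lem-exp} averages over $\beta$, whereas the bootstrap keeps $\beta$ fixed. The next lemma closes this gap. Fix $\xi\in\mathcal E_n$. Let $W^*=V_{Z^*}$ be built from an $F$-Brownian motion independent of $(\beta,\xi^*)$, and put
\[
\Psi_\beta(x)=P(\|W^*+R_{\beta,\mu_n}\|\le x\mid\beta),\qquad \bar\Psi(x)=E\Psi_\beta(x).
\]

\begin{Lemma}\label{lem-conc}
Assume \ref{A1} and \ref{H3}, and put $\theta=\tau^{5/6}$. With high probability, for all $x\in\cX$,
\[
\bar\Psi(x-2\theta)-\ell\theta\le\Psi_\beta(x)\le\bar\Psi(x+2\theta)+\ell\theta .
\]
\end{Lemma}

\noindent{\bf Proof.} Let $\mathcal B$ be the set of paths with $|\beta(y)-\beta(y')|\le\ell(|y-y'|^{1/2}+n^{-1})$ for all $y,y'$, where $\ell$ is such that $\beta\in\mathcal B$ w.h.p. Take $\beta_1,\beta_2\in\mathcal B$ whose difference $\chi$ has Cameron--Martin norm at most $\log n$. Since $f$ is bounded, $\int\chi'^2\le C\log^2n$.

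Condition on $\xi^*$. W.h.p.\ we have $|Z^*|\le\log^{3/4}n$ and $|\mu_n|\prec1$, and then both echoes are $O_\prec(\sqrt\tau)$. Their difference $r=R_{\chi,\mu_n}$ satisfies $\int r^2\le\tau^2|\mu_n|^2\int\chi'^2$ and $\int r'^2\le4\int\chi'^2$. Therefore
\[
\sum_j\sup_{J_j}r^2\le2\tau^{-1}\int r^2+2\tau\int r'^2\prec\tau .
\]
So $|r|$ exceeds $\theta$ on at most $\ell\tau^{-2/3}$ blocks. If $\|W^*+R_{\beta_1,\mu_n}\|\le x$ and $\|W^*+R_{\beta_2,\mu_n}\|>x+\theta$, then $\cN_j(\ell)$ occurs for one of these blocks. Apply Lemma \ref{lem-block} and integrate over $\xi^*$, noting that $\tau^{-2/3}\tau^{3/2}=\theta$. We obtain
\begin{equation}\label{lip}
\Psi_{\beta_1}(x)\le\Psi_{\beta_2}(x+\theta)+\ell\theta .
\end{equation}

By Markov's inequality, the set $\mathcal A=\{\beta_2\in\mathcal B:\Psi_{\beta_2}(x+\theta)\le\bar\Psi(x+\theta)+\tau\}$ has probability at least $\tau/3$. By the Gaussian isoperimetric inequality (Borell, 1975), the paths within Cameron--Martin distance $\log n$ of $\mathcal A$ have probability at least $\Phi(\Phi^{-1}(\tau/3)+\log n)$, where $\Phi$ is the standard normal distribution function. So $\beta$ is such a path w.h.p., and \eqref{lip} gives the upper bound at a fixed $x$. The lower bound is symmetric. A grid of mesh $\theta$ makes both bounds uniform in $x$. \hfill$\Box$

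\subsection{Proofs of Theorems \ref{th-np}, \ref{th-sym} and \ref{th-lin}}

\noindent{\bf Proof of Theorems \ref{th-np} and \ref{th-lin}.} Apply Lemma \ref{lem-sa} with $G=F$. It provides $\beta$, $\xi$ and $W$ such that
\begin{equation}\label{real}
\Delta_0:=\sqrt n(\hat F_0-F)=W+O_\prec(\eta^{1/6}\sqrt\tau).
\end{equation}
Since $\Lambda$ is locally Lipschitz, (i) follows.

We next check that w.h.p.\ $G=\hat F_s$ and $b^*$ satisfy the hypotheses of Lemma \ref{lem-sa}, with $\eta^{1/3}$ in place of $\eta$. The mean of $\hat F_s$ is zero, and its moments are $O_\prec(1)$ because all residuals are. We have
\[
\sqrt n(\hat F_s-F)=\phi_s*W+\sqrt n(\phi_s*F-F)+O_\prec(\eta^{1/6}\sqrt\tau).
\]
Since $s\le n^{-1/4}$, the middle term is bounded and Lipschitz, uniformly in $n$. This gives the first bound in \eqref{mod}. The middle term also equals $\sqrt n\,s^2f'/2+O(n^{-1/4})$, and $\|\phi_s*W-W\|\prec n^{-1/8}$. So \eqref{hold} gives the second bound.

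By \eqref{bstar} and \ref{H1}, $\one^Tb^*=0$ and $\|b^*\|\prec\tau$. Since $(\Id-\Pi)H=(\Id-\Pi)(H-\bar H)$, and $H$ has bounded operator norm, \ref{H2} gives $\|b^*-\Pi b^*\|\prec\eta\tau$. Lemma \ref{lem-sa} also gives $\|b^*-(H^2-H)\xi\|\prec\eta\tau$.

Now apply Lemma \ref{lem-sa} conditionally on the original sample and on $(\beta,\xi)$. In the last term of its conclusion, the Lipschitz functions $\phi_s*(W-\beta)$ and $\sqrt n(\phi_s*F-F)$ contribute $O_\prec(\tau)$. Replacing $b^*$ by $(H^2-H)\xi$ costs $O_\prec(\sqrt{\eta\tau})$. Hence
\begin{equation}\label{boot}
\sqrt n(\hat F_s^*-\hat F_s)=W^*+R_{\beta,\mu_n}+O_\prec(\eta^{1/18}\sqrt\tau),
\end{equation}
which is the precise form of \eqref{echo}. With $\epsilon_n'=\ell\eta^{1/18}\sqrt\tau$, it follows that w.h.p., for all $x$,
\[
\Psi_\beta(x-\epsilon_n')-n^{-1}\le P^*(T_s^*\le x)\le\Psi_\beta(x+\epsilon_n')+n^{-1}.
\]
As $\beta$ is independent of $\xi$, Lemma \ref{lem-conc} allows us to replace $\Psi_\beta$ by $\bar\Psi$, at a cost of $o(\sqrt\tau)$ in the argument and in the value.

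For fixed $\xi\in\mathcal E_n$ we have
\[
\tau^{-1/2}\{\Lambda(x)-\bar\Psi(x)\}=E\mathcal D_n(x,Z^*,\mu_n).
\]
Let $x_n\to x>0$. By \ref{H3}, Lemma \ref{lem-exp}(c) and H\"older's inequality, the variables $\mathcal D_n(x_n,Z^*,\mu_n)$ are uniformly integrable. The range excluded in (c) has probability $O(n^{-D})$ and is harmless. Skorokhod's representation and Lemma \ref{lem-exp}(d) give
\[
E\mathcal D_n(x_n,Z^*,\mu_n)\to E[\gamma_a(\mu)\lambda(x,Z)]=\Gamma_a(x).
\]
By parts (a) and (b) of that lemma, $\Gamma_a$ is finite and continuous, and it is positive for $a<\infty$. The convergence holds along all such sequences, so it is uniform in $x\in\cX$ and $\xi\in\mathcal E_n$. Together with (i) and the Lipschitz property of $\Lambda$, this proves \eqref{exp}.

Fix $\epsilon>0$, and define $x_n^\pm$ by $\Lambda(x_n^\pm)=1-\alpha+\sqrt\tau\{\Gamma_a(q)\pm\epsilon\}$. Then $x_n^\pm\to q$. By \eqref{exp} and (i), $x_n^-\le\hat q_s\le x_n^+$ w.h.p. Hence, up to $O(n^{-D})$, the coverage lies between $P(T_n\le x_n^-)$ and $P(T_n\le x_n^+)$. This gives \eqref{cov}.

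Finally, let $s\ge n^{c_0}\tau$. Then $\|(\phi_s*\beta)'\|\prec s^{-1/2}$, so $\|R_{\beta,\mu_n}\|\prec\tau s^{-1/2}\le n^{-c_0/2}\sqrt\tau$. The last claim of (iii) follows from \eqref{boot} and the same argument for the quantile. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th-sym}.} By \eqref{real}, $S_n=\sup_y|W(y)+W(-y)|+O_\prec(\eta^{1/6}\sqrt\tau)$. For $G=(\hat F_0+\hat F_0^-)/2$ we have, with the same error, $\sqrt n(G-F)=\tilde W$, where $\tilde W(y)=\{W(y)-W(-y)\}/2$. So Lemma \ref{lem-sa} applies as in the previous proof.

Since $G$ is symmetric and $\tilde W$ is odd, the bootstrap version of $\sqrt n(\hat F_0-\hat F_0^-)(y)$ is
\[
W^*(y)+W^*(-y)+\int\{\tilde W(y+\tau t)-\tilde W(y-\tau t)\}\,\mu_n(dt)+O_\prec(\eta^{1/18}\sqrt\tau).
\]
The integral would vanish if $\mu_n$ were the symmetric measure $\bar\mu_n$ of Lemma \ref{lem-H}. By the modulus of continuity of $W$, it is therefore bounded by $\ell\{\tau\cW_1(\mu_n,\bar\mu_n)\}^{1/2}+\ell/n\prec h^{1/4}\sqrt\tau$, uniformly in $y$.

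Like $\Lambda$, the distribution function of $\sup_y|W(y)+W(-y)|$ is locally Lipschitz and strictly increasing on $(0,\infty)$. The argument used for \eqref{cov} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{th-rate}}

Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. For a distribution function $G$ with a positive density $g$, let $\hat G$ be the empirical distribution function of the least squares residuals when the errors are $G^{-1}(U_i)$. Put $D_G(u)=\sqrt n\{\hat G(G^{-1}(u))-u\}$.

\begin{Lemma}\label{lem-stab}
Assume \ref{A1} and \ref{AL}. Let $G$ have mean zero and moments $O_\prec(1)$. Suppose that $\|g'\|\prec1$ and
\[
\|g-f\|+\|G-F\|+\cW_2(G,F)\prec\epsilon_n,\qquad n^{-1/2}\le\epsilon_n\le Cn^{-1/3}.
\]
Then $\sup_\cU|D_G-D_F|\prec\epsilon_n$. Outside $\cU$, both $|D_G|$ and $|D_F|$ are at most $C\log^{-1/4}n$ w.h.p.
\end{Lemma}

\noindent{\bf Proof.} Let $z_i$ be as in the proof of Lemma \ref{lem-H}, with mean $\bar z$. Let $\mathbb G(u,t)$ be $n^{-1/2}\sum_iI\{U_i\le u+z_i^Tt\}$ minus its expectation. Bernstein's inequality on a grid, and monotonicity, give uniformly on bounded sets
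\[
|\mathbb G(u,t)-\mathbb G(u',t')|\prec(|u-u'|+\|t-t'\|)^{1/2}+n^{-1/2}.
\]
Put $\theta_G=n^{-1/2}\sum_jz_jG^{-1}(U_j)$ and $t_G(u)=g(G^{-1}(u))\,\theta_G$. The $i$th residual is at most $G^{-1}(u)$ if and only if
\[
U_i\le G\big(G^{-1}(u)+n^{-1/2}z_i^T\theta_G\big)=u+n^{-1/2}z_i^Tt_G(u)+O_\prec(1/n).
\]
By monotonicity, uniformly in $u$,
\[
D_G(u)=\mathbb G(u,n^{-1/2}t_G(u))+\bar z^Tt_G(u)+O_\prec(n^{-1/2}).
\]

Rosenthal's inequality gives $\|\theta_G-\theta_F\|\prec\cW_2(G,F)+n^{-1/2}$. The function $f\circ Q$ is $O(\log^2n)$-Lipschitz near $\cU$, and H\"older of order $1/2$ everywhere. Hence $t_G-t_F\prec\epsilon_n$ on $\cU$, and $t_G-t_F\prec\sqrt{\epsilon_n}$ everywhere. As $\epsilon_n\ge n^{-1/2}$, the same two bounds hold for $D_G-D_F$. The claim outside $\cU$ now follows from \eqref{real} and \eqref{tail}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th-rate}.} We first show that, uniformly in $x\ge x_0>0$ and $\epsilon\ge0$,
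\begin{equation}\label{anti}
P(x<T_n\le x+\epsilon)\prec\epsilon+n^{-1/2}.
\end{equation}
Choose a smooth function $\chi$ with $\int\chi=0$ that equals $1$ where $F\wedge(1-F)\ge\frac12\log^{-2}n$ and vanishes where $F\wedge(1-F)\le\frac14\log^{-2}n$. The two gaps have length at least $C^{-1}\log^{-2}n$. So we can arrange that $\chi$, $\chi'$, $\chi''$ and $1/f$ are $O_\prec(1)$ on the support of $\chi$.

For $0<\epsilon\le1$, the distribution function $G=F+n^{-1/2}\epsilon\chi$ satisfies the hypotheses of Lemma \ref{lem-stab} with $\epsilon_n=n^{-1/2}$. The total variation distance between the $n$-fold products of $G$ and $F$ is at most $\epsilon(\int\chi'^2/f)^{1/2}\prec\epsilon$.

Let $T^+=\sup_y\sqrt n(\hat F_0-F)(y)$, and let subscripts on $P$ indicate the law of the errors. If $\sup D_F>x$, then w.h.p.\ $D_F(u)>x$ for some $u\in\cU$. At $y=G^{-1}(u)$ we have $\chi(y)=1$, so $\sqrt n(\hat G-F)(y)=D_G(u)+\epsilon$. By Lemma \ref{lem-stab},
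\begin{align*}
P_F(T^+>x)&\le P_G(T^+>x+\epsilon-\ell n^{-1/2})+n^{-1}\\
&\le P_F(T^+>x+\epsilon-\ell n^{-1/2})+\ell\epsilon+n^{-1}.
\end{align*}
Using $-\chi$ gives the same bound for the supremum of $\sqrt n(F-\hat F_0)$. This proves \eqref{anti}.

It remains to check that $G=\hat F_s$ satisfies the hypotheses of Lemma \ref{lem-stab} w.h.p. By \eqref{real}, $\|\Delta_0\|\prec1$ and $|\Delta_0(y)-\Delta_0(y')|\prec|y-y'|^{1/2}+n^{-1/4}$. Since $\int\phi_s'=\int\phi_s''=0$, it follows that
\[
\|G-F\|\prec s^2+n^{-1/2},\qquad \|g-f\|\prec s^2+(ns)^{-1/2},\qquad \|g'\|\prec1+(ns^3)^{-1/2}\le2 .
\]

Let $F_n$ be the empirical distribution function of the errors $\eps_i=Q(U_i)$. Then $\cW_2(\hat F_0,F_n)\le\|H\eps\|\prec n^{-1/2}$. For $u\in((i-1)/n,i/n]$, the order statistics satisfy $|U_{(i)}-u|\prec\{u(1-u)/n\}^{1/2}+1/n$. Also $Q'(u)\le C/\{u(1-u)\}$. Hence $|Q(U_{(i)})-Q(u)|\prec\{nu(1-u)\}^{-1/2}$ where $nu(1-u)\ge\ell$. The remaining values of $u$ contribute $O_\prec(1/n)$ to $\cW_2^2(F_n,F)$. Integration gives $\cW_2(F_n,F)\prec n^{-1/2}$.

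The densities $f_t=f*\phi_{\sqrt t}$ solve the continuity equation with velocity $-f_t'/(2f_t)$. The $\cW_2$-speed of such a curve is at most the $L^2(f_t)$ norm of the velocity (Ambrosio et al., 2008, Theorem 8.3.1). Convolution does not increase Fisher information, so
\[
\cW_2(F*\phi_s,F)\le\tfrac12s^2\Big(\int f'^2/f\Big)^{1/2}.
\]
Convolution also contracts $\cW_2$. Therefore $\cW_2(\hat F_s,F)\prec n^{-1/2}+s^2$, as required.

Given the data, $\|D_G\|$ has the law of $T_s^*$, and $\|D_F\|$ has the unconditional law of $T_n$. Lemma \ref{lem-stab} and \eqref{anti} give the first assertion. Take $\cX$ with $q$ in its interior. Then w.h.p.\ $\hat q_s$ lies between the quantiles of $T_n$ at the levels $1-\alpha\pm\ell\epsilon_n$, and \eqref{anti} gives the second assertion. \hfill$\Box$

\bigskip
\begin{center}{\Large\bf References}\end{center}

\bib Akritas, M.G. and Van Keilegom, I. (2001). Non-parametric estimation of the residual distribution. {\it Scand. J. Statist.} {\bf 28}, 549--567.

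\bib Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, Basel.

\bib Asmussen, S., Glynn, P. and Pitman, J. (1995). Discretization error in simulation of one-dimensional reflecting Brownian motion. {\it Ann. Appl. Probab.} {\bf 5}, 875--896.

\bib Bisewski, K. and Ivanovs, J. (2020). Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid. {\it Electron. J. Probab.} {\bf 25}. arXiv:1904.06162.

\bib Borell, C. (1974). Convex measures on locally convex spaces. {\it Ark. Mat.} {\bf 12}, 239--252.

\bib Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} {\bf 30}, 207--216.

\bib Broadie, M., Glasserman, P. and Kou, S. (1997). A continuity correction for discrete barrier options. {\it Math. Finance} {\bf 7}, 325--349.

\bib De Angelis, D., Hall, P. and Young, G.A. (1993). Analytical and bootstrap approximations to estimator distributions in $L^1$ regression. {\it J. Amer. Statist. Assoc.} {\bf 88}, 1310--1316.

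\bib Denisov, I.V. (1984). A random walk and a Wiener process near a maximum. {\it Theory Probab. Appl.} {\bf 28}, 821--824.

\bib Falk, M. and Reiss, R.-D. (1989). Weak convergence of smoothed and nonsmoothed bootstrap quantile estimates. {\it Ann. Probab.} {\bf 17}, 362--371.

\bib Hall, P., DiCiccio, T.J. and Romano, J.P. (1989). On smoothing and the bootstrap. {\it Ann. Statist.} {\bf 17}, 692--704.

\bib Hu, Y., Li, H. and Xia, X. (2026). Model checking for regressions based on weighted residual processes with diverging number of predictors. arXiv:2604.14649.

\bib Imhof, J.-P. (1984). Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications. {\it J. Appl. Probab.} {\bf 21}, 500--510.

\bib Kiefer, J. (1967). On Bahadur's representation of sample quantiles. {\it Ann. Math. Statist.} {\bf 38}, 1323--1342.

\bib Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. {\it Z. Wahrsch. Verw. Gebiete} {\bf 32}, 111--131.

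\bib Koul, H.L. (2002). {\it Weighted Empirical Processes in Dynamic Nonlinear Models}, 2nd ed. Springer, New York.

\bib Koul, H.L. and Lahiri, S.N. (1994). On bootstrapping M-estimated residual processes in multiple linear regression models. {\it J. Multivariate Anal.} {\bf 49}, 255--265.

\bib Neumeyer, N. (2009). Smooth residual bootstrap for empirical processes of non-parametric regression residuals. {\it Scand. J. Statist.} {\bf 36}, 204--228.

\bib Neumeyer, N. and Dette, H. (2007). Testing for symmetric error distribution in nonparametric regression models. {\it Statist. Sinica} {\bf 17}, 775--795.

\bib Neumeyer, N. and Van Keilegom, I. (2017). Bootstrap of residual processes in regression: to smooth or not to smooth? arXiv:1712.02685. Published in {\it Biometrika} {\bf 106} (2019), 385--400.

\bib Silverman, B.W. and Young, G.A. (1987). The bootstrap: to smooth or not to smooth? {\it Biometrika} {\bf 74}, 469--479.

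\end{document}
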